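# Partial maxima in the $M_1$ topology: a proof without point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krizmanić proved that the partial maxima of a weakly dependent, jointly regularly varying stationary sequence converge to an extremal process in Skorohod's $M_1$ topology. His proof, and the simpler one of Basrak and Tafro, rest on limit theorems for clusters and point processes. We prove the full theorem from the definitions, using three elementary estimates and no result from extreme value theory.

## 1. The theorem

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence of nonnegative random variables. Put $M_r=\max(X_1,\dots,X_r)$ and $M_0=0$. We assume joint regular variation with index $\alpha>0$. In the maximum norm, the definition reads as follows.

**(RV)** For every $r\ge1$, conditionally on $M_r>v$, the pair $\big(M_r/v,\ (X_1,\dots,X_r)/M_r\big)$ converges in law as $v\to\infty$ to an independent pair $(R,\Theta)$, where $P(R>u)=u^{-\alpha}$ for $u\ge1$.

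Choose $a_n$ with $nP(X_0>a_n)\to1$. Then $a_n\to\infty$, and the case $r=1$ of (RV) gives
$$
nP(X_0>a_nx)\to x^{-\alpha}\qquad(x>0).\tag{1}
$$

Let $r_n$ be positive integers with $r_n\to\infty$ and $r_n/n\to0$, and put $k_n=\lfloor n/r_n\rfloor$. There are two dependence conditions.

**(AC)** For every $x>0$,
$$
\lim_{m\to\infty}\limsup_{n\to\infty}P\Big(\max_{m\le|i|\le r_n}X_i>a_nx\ \Big|\ X_0>a_nx\Big)=0.
$$

**(A′)** For every continuous $f\ge0$ with compact support in $[0,1]\times(0,\infty]$,
$$
E\exp\Big\{-\sum_{i=1}^nf\Big(\frac in,\frac{X_i}{a_n}\Big)\Big\}-\prod_{k=1}^{k_n}E\exp\Big\{-\sum_{i=1}^{r_n}f\Big(\frac{kr_n}n,\frac{X_i}{a_n}\Big)\Big\}\to0.
$$

The same sequence $(r_n)$ appears in both conditions. This is implicit in [7] and explicit in [4, 8]. Section 5 shows that the theorem would be false otherwise.

For $c>0$, let $W^{c}$ be the extremal process with exponent measure $\nu(x,\infty)=cx^{-\alpha}$. It has nondecreasing càdlàg paths, starts at $0$, and satisfies
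$$
P\big(W^{c}(t_j)\le x_j,\ 1\le j\le d\big)=\exp\Big\{-c\sum_{j=1}^d(t_j-t_{j-1})x_j^{-\alpha}\Big\}\tag{2}
$$
whenever
$$
0=t_0<t_1<\dots<t_d\le1,\qquad 0<x_1\le\dots\le x_d.\tag{3}
$$

The *completed graph* of $z\in D[0,1]$ is its graph with the jumps filled in by vertical segments. A *parametrization* is a continuous map $(\tau,h)$ of $[0,1]$ onto the completed graph that traverses it in order, pauses being allowed. The $M_1$ metric is
$$
d_{M_1}(z,z')=\inf\max\big(\|\tau-\tau'\|_\infty,\ \|h-h'\|_\infty\big),
$$
where the infimum is over parametrizations $(\tau,h)$ of $z$ and $(\tau',h')$ of $z'$.

**Theorem** (Krizmanić [7, Theorem 4.3]). *Assume (RV), (AC) and (A′). Then*
$$
\theta=\lim_{m\to\infty}\lim_{v\to\infty}P(M_m\le v\mid X_0>v)\tag{4}
$$
*exists and is positive. The processes $W_n(t)=M_{\lfloor nt\rfloor}/a_n$ converge in distribution to $W^{\theta}$ in $(D[0,1],d_{M_1})$.*

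Evaluation at $t=1$ gives the other limit theorem of that paper, $P(M_n\le a_nx)\to e^{-\theta x^{-\alpha}}$ [7, Theorem 3.1].

## 2. Earlier proofs and what is new

The i.i.d. case, in the $J_1$ topology, is due to Lamperti [9]. Krizmanić's proof uses two point process limit theorems, those of Davis and Hsing [6] and of Basrak, Krizmanić and Segers [1]. He applies a truncated maximum functional and then removes the truncation.

The simplest earlier proof that we know is that of Basrak and Tafro [4, Proposition 4.1], which also covers real-valued sequences. They start from the cluster limit theorem of Basrak and Segers [3] and show that the shape of a cluster is independent of its maximum. They use this to upgrade the theorem of [1] to a complete convergence theorem, and finish with a continuous mapping argument. A finer point process theorem was later proved in [2].

These proofs determine the limit law of all the large observations and then discard everything except the running maximum. **The new step here is to apply (A′) directly to the distribution functions of $W_n$, before any limit has been identified** (Lemma 2). After that, the only thing we need to know about a block is the probability that it exceeds a single level. The table shows what this removes, counting the results on which the earlier proofs rely.

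| Ingredient | [7] | [4] | Here |
|---|---|---|---|
| Tail of one block maximum | used | used | proved |
| Tail process and limit law of a cluster | used | used | not needed |
| Point process convergence | used | used | not needed |
| Poisson cluster representation of the limit | used | used | not needed |
| Continuity of a functional on point measures | used | used | not needed |
| Truncation of the maximum process | used | not needed | not needed |
| $M_1$ criteria from [13] or [15] | used | used | not needed |

The other two steps prove known facts.

* Lemma 1 is the last-exceedance argument of O'Brien [11], Segers [12] and Basrak and Segers [3, Proposition 4.2]. It also underlies both earlier proofs.
* Lemma 3 is the standard principle that monotone processes need no tightness argument in $M_1$; compare [13] and [15, Corollary 12.5.1]. In [7] it is applied to the truncated limit processes. We obtain it directly by interpolation.

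Factorization over blocks is a classical idea [10]. The one-level case of Lemma 2 is taken as a hypothesis in [5, Section 2] to identify the extremal index.

## 3. Proof of the theorem

### Step 1. One block

**Lemma 1.** *Under (RV) and (AC), the limit (4) exists and is positive, and*
$$
\frac n{r_n}P(M_{r_n}>a_nx)\to\theta x^{-\alpha}\qquad(x>0).
$$

*Proof.* Put $\theta_j(v)=P(M_j\le v\mid X_0>v)$. Splitting according to the last exceedance of $v$ and using stationarity gives
$$
\frac{P(M_r>v)}{P(X_0>v)}=\sum_{j=0}^{r-1}\theta_j(v).\tag{5}
$$
The reciprocal of the left side is $P(X_1>v\mid M_r>v)$, which is at least $1/r$. By (RV) it converges as $v\to\infty$, because $P(R\Theta_1=1)=0$. Taking differences in $r$, we see that each $\theta_j(v)$ has a limit. These limits are nonincreasing in $j$, so $\theta$ exists.

Now let $v=a_nx$ and $\delta_{m,n}=P(\max_{m\le i\le r_n}X_i>v\mid X_0>v)$. For $m\le j\le r_n$ we have $0\le\theta_m(v)-\theta_j(v)\le\delta_{m,n}$. Hence (5) gives
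$$
\Big|\frac{P(M_{r_n}>v)}{r_nP(X_0>v)}-\theta_m(v)\Big|\le\frac m{r_n}+\delta_{m,n}.
$$
Let $n\to\infty$ and then $m\to\infty$. By (AC) the ratio tends to $\theta$, and (1) gives the asserted limit.

For positivity, consider the events
$$
\{X_i>v,\ \text{and }X_l\le v\text{ for }i+m\le l\le r_n\},
$$
where $i$ runs over the multiples of $m$ in $[1,r_n]$. They are disjoint subsets of $\{M_{r_n}>v\}$, and each has probability at least $(1-\delta_{m,n})P(X_0>v)$. Thus $\theta\ge(1-\limsup_n\delta_{m,n})/m$, which is positive for large $m$. ∎

### Step 2. Many blocks

**Lemma 2.** *Under (1) and (A′), for times and levels as in (3),*
$$
P\big(W_n(t_j)\le x_j,\ 1\le j\le d\big)-\prod_{j=1}^dP(M_{r_n}\le a_nx_j)^{\lfloor nt_j/r_n\rfloor-\lfloor nt_{j-1}/r_n\rfloor}\to0.\tag{6}
$$

*Proof.* Let $X^{(1)},X^{(2)},\dots$ be independent copies of the whole sequence. Consider two finite families of points, counted with multiplicity:
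$$
\Big(\frac in,\frac{X_i}{a_n}\Big)_{1\le i\le n}\qquad\text{and}\qquad\Big(\frac{kr_n}n,\frac{X^{(k)}_i}{a_n}\Big)_{1\le k\le k_n,\ 1\le i\le r_n}.
$$
The two terms in (A′) are the expectations of $\exp\{-\sum_pf(p)\}$, where $p$ runs over the first or the second family. The two terms in (6) are the probabilities that these families miss the staircase
$$
U=\bigcup_{j=1}^d\,[0,t_j]\times(x_j,\infty].
$$

Fix $\varepsilon>0$, let $\varphi(s)=\min(s^+,1)$, and take
$$
f(t,x)=\frac1\varepsilon\sum_{j=1}^d\varphi\Big(\frac{t_j-t}\varepsilon\Big)\varphi\Big(\frac{x-x_j}\varepsilon\Big).
$$
This function is admissible in (A′). It vanishes off $U$ and is at least $1/\varepsilon$ on $U\setminus B$, where $B$ is the union over $j$ of the thin strips
$$
[0,1]\times(x_j,x_j+\varepsilon]\qquad\text{and}\qquad(t_j-\varepsilon,t_j]\times(x_j,\infty].
$$
Therefore every finite family $S$ satisfies
$$
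0\le\exp\Big\{-\sum_{p\in S}f(p)\Big\}-\mathbf 1\{S\text{ misses }U\}\le e^{-1/\varepsilon}+\mathbf 1\{S\text{ meets }B\}.\tag{7}
$$

Each of our two families has at most $n$ points. At most $n\varepsilon+r_n$ of them have time coordinate in $(t_j-\varepsilon,t_j]$, and every height is distributed as $X_0/a_n$. By the union bound and (1), either family $S$ satisfies
$$
\limsup_{n\to\infty}P(S\text{ meets }B)\le b(\varepsilon):=\sum_{j=1}^d\big(x_j^{-\alpha}-(x_j+\varepsilon)^{-\alpha}+\varepsilon x_j^{-\alpha}\big).
$$
Take expectations in (7) for both families, subtract, and apply (A′). The absolute value of the difference in (6) then has upper limit at most $e^{-1/\varepsilon}+b(\varepsilon)$. This tends to $0$ with $\varepsilon$. ∎

### Step 3. Monotone paths

**Lemma 3.** *Let $V_n$ and $V$ be processes on $[0,1]$ with nondecreasing càdlàg paths. If the finite-dimensional distributions of $V_n$ converge to those of $V$, then $V_n\Rightarrow V$ in $(D[0,1],d_{M_1})$.*

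*Proof.* For nondecreasing $z\in D[0,1]$, let $I_mz$ be the piecewise linear function with vertices $(j/m,z(j/m))$, $0\le j\le m$. We claim that
$$
d_{M_1}(z,I_mz)\le1/m.\tag{8}
$$
The idea is to traverse both graphs at the same height. Take a parametrization $(\tau,h)$ of $z$ and choose $0=s_0<\dots<s_m=1$ with $(\tau,h)(s_j)=(j/m,z(j/m))$. On $[s_{j-1},s_j]$, put $\tau'=\tau$ if $h$ is constant there. Otherwise put
$$
\tau'(s)=\frac{j-1}m+\frac1m\cdot\frac{h(s)-h(s_{j-1})}{h(s_j)-h(s_{j-1})}.
$$
Then $(\tau',h)$ parametrizes $I_mz$. Both $\tau$ and $\tau'$ map $[s_{j-1},s_j]$ into $[(j-1)/m,j/m]$, which proves (8).

The polygon $I_mz$ depends $d_{M_1}$-continuously on its $m+1$ vertex heights, as one sees by parametrizing polygons by time. Hence $I_mV_n\Rightarrow I_mV$ for each $m$. By (8), $V_n$ and $V$ are pointwise limits of these random polygons, so they are Borel measurable. Again by (8), every bounded $1$-Lipschitz function $F$ on $(D[0,1],d_{M_1})$ satisfies
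$$
\limsup_{n\to\infty}|EF(V_n)-EF(V)|\le2/m.
$$
Let $m\to\infty$ and apply the portmanteau theorem. ∎

### Conclusion

By Lemma 1,
$$
P(M_{r_n}\le a_nx_j)=1-\frac{r_n}n\big(\theta x_j^{-\alpha}+o(1)\big).
$$
So the product in (6) converges to the right side of (2) with $c=\theta$. By Lemma 2, so does $P(W_n(t_j)\le x_j,\ 1\le j\le d)$.

The ordering of the levels in (3) is no restriction: for nondecreasing paths, replacing each $x_j$ by $\min_{l\ge j}x_l$ does not change the event. Since also $W_n(0)=W^\theta(0)=0$, all finite-dimensional distributions converge. Lemma 3 completes the proof of the theorem. ∎

The source [7] also allows the convention $W_n(t)=X_1/a_n$ for $t<1/n$. This keeps the paths nondecreasing and changes them by at most $X_1/a_n\to0$, so Lemma 3 gives the same limit.

## 4. Two by-products

Sections 4 and 5 are not needed for the proof above.

Apart from (1), the conditions (RV) and (AC) were used only in Lemma 1. Even without them, the functional limit theorem is equivalent to the one-dimensional one.

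**Corollary.** *Assume only (1) and (A′), and let $c>0$. The following are equivalent.*

* (a) $(n/r_n)P(M_{r_n}>a_nx)\to cx^{-\alpha}$ *for all $x>0$.*
* (b) $W_n\Rightarrow W^c$ *in* $(D[0,1],d_{M_1})$.
* (c) $P(M_n\le a_nx)\to e^{-cx^{-\alpha}}$ *for all $x>0$.*

*Proof.* The conclusion of Section 3 shows that (a) implies (b). Every parametrization of $z$ ends at $(1,z(1))$, so $z\mapsto z(1)$ is continuous and (b) implies (c). Under (c), Lemma 2 with $d=1$ and $t_1=1$ gives $P(M_{r_n}\le a_nx)^{k_n}\to e^{-cx^{-\alpha}}$. Taking logarithms gives (a). ∎

**Real-valued sequences.** The proof also gives the version in [4]. There $(X_i)$ is real-valued and jointly regularly varying, with
$$
nP(|X_0|>a_n)\to1,\qquad nP(X_0>a_nx)\to px^{-\alpha}\quad\text{for some }p>0.
$$
Condition (AC) is assumed for $(|X_i|)$, and (A′) for test functions on $[0,1]\times([-\infty,\infty]\setminus\{0\})$.

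Apply Section 3 to $(X_i^+)$. This sequence satisfies (RV) because $p>0$. It satisfies (A′), as one sees by extending test functions by zero. It satisfies (AC), since its conditional probabilities are at most $1/p+o(1)$ times those for $(|X_i|)$. The only change is the factor $p$ in (1), so the limit is $W^{p\theta}$, with $\theta$ given by (4).

The process $\max_{1\le i\le\max(1,\lfloor nt\rfloor)}X_i/a_n$ is nondecreasing and differs from the one built from $(X_i^+)$ by at most $|X_1|/a_n$. By Lemma 3 it also converges to $W^{p\theta}$.

## 5. The two block sequences must agree

In [7], each of (AC) and (A′) begins with "there exists a sequence $(r_n)$". The following example shows that the theorem fails if the two sequences may differ, so our reading loses nothing. The underlying phenomenon, that local cluster behaviour need not determine the extremal index, goes back to Smith [14].

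Let $(Z_j)_{j\in\mathbb Z}$ be i.i.d. with $P(Z_j>v)=1/v$ for $v\ge1$. Put $L_j=\lceil\log_2Z_j\rceil$, so that $P(L_j\ge l)=2^{1-l}$ for $l\ge1$. Place the value $Z_j$ at the two times $j$ and $j+L_j$, and let $X_i$ be the largest value placed at time $i$. By the Borel–Cantelli lemma, $X_i$ is almost surely finite. The sequence is stationary.

*Conditions (RV) and (AC).* For $v\ge1$, the event $\{X_0>v\}$ is a union of independent events whose probabilities sum to $2/v$. So $P(X_0>v)\sim2/v$, and we may take $a_n=2n$. If $q\ge1$ and $v\ge2^q$, no single $Z_j>v$ is placed at both $0$ and $q$. Independence then gives
$$
P(X_0>v,\ X_q>v)\le4/v^2.
$$
Hence (RV) holds with $\alpha=1$ and $\Theta$ uniform on the coordinate vectors, and $\theta=1$. For $r_n\sim\sqrt{\log n}$, the probability in (AC) is $O(r_n/n)$, so (AC) holds.

*Condition (A′).* The probability that some $Z_j$ with $j\le0$ is placed at a time $\ge q$ is at most $\sum_{l\ge q}2^{1-l}=2^{2-q}$. Outside this event, $(X_i)_{i\ge q}$ agrees with a function of $(Z_j)_{j\ge1}$, which is independent of $(X_i)_{i\le0}$. So $(X_i)$ is strongly mixing. By [8, Proposition 2.3], every strongly mixing, stationary, nonnegative sequence with a regularly varying marginal satisfies (A′) for some block sequence.

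*Failure of the conclusion.* Almost surely, only finitely many $Z_j$ with $j\le0$ are placed at positive times. Therefore
$$
P(M_n\le a_n)=P\Big(\max_{1\le j\le n}Z_j\le2n\Big)+o(1)\to e^{-1/2}\ne e^{-\theta}.
$$
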